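\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\Log}{\mbox{\sf L}}
\newcommand{\NL}{\mbox{\sf NL}}
\newcommand{\ACo}{\mbox{{\sf AC}$^1$}}
\newcommand{\ULcoUL}{\mbox{{\sf UL} $\cap$ {\sf coUL}}}
\newcommand{\faces}{\mathit{faces}}
\newcommand{\nbr}{\mathit{neighbour}}
\newcommand{\image}{\mathit{image}}
\newcommand{\step}{\mathit{step}}
\newcommand{\turn}{\mathit{turn}}

\title{A Short Proof that $3$-connected Planar Graph Isomorphism\\
is in Log-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Datta, Limaye and Nimbhorkar that
isomorphism of $3$-connected planar graphs is decidable in log-space. The
algorithm only tests connectivity in subgraphs of its inputs, and the proof
needs no universal exploration sequence, no separate embedding algorithm
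and no appeal to Whitney's theorem.
\end{abstract}

\section{Introduction}
The graph isomorphism problem asks whether two given graphs differ only in
the names of their vertices. It can be solved in quasipolynomial time
\cite{Bab16} and is hard for \NL\ \cite{Tor04}. For planar graphs the
upper and lower bounds meet, and the $3$-connected case is the basic one.

Weinberg \cite{Wei66} solved this case in quadratic time, and Hopcroft and
Wong \cite{HW74} solved the general planar case in linear time. Miller and
Reif \cite{MR91} gave an \ACo\ algorithm. Thierauf and Wagner \cite{TW08}
placed the $3$-connected case in \ULcoUL\ and showed it hard for \Log.
Datta, Limaye and Nimbhorkar \cite{DLN08} then proved that it is in \Log.
Their result was later extended to all planar graphs \cite{DLNTW22} and to
graphs of bounded genus \cite{EK14}.

The proof in \cite{DLN08} has two parts. The first computes an embedding
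by the algorithm of Allender and Mahajan \cite{AM04}, and uses Whitney's
theorem \cite{Whi33} that the embedding is unique up to reflection. The
second turns the graph into an edge-coloured cubic graph, traverses it by
a universal exploration sequence \cite{Kou02,Rei08}, and derives a
canonical code from the traversal. Datta and Prakriya \cite{DP11}
simplified the first part. They prove that the conflict graph of the
bridges of a cycle is connected, $2$-colour it for every fundamental cycle,
find one face as an induced non-separating cycle, and obtain the other
faces by a change of basis in the cycle space. Substituting their algorithm
into \cite{DLN08} gives the simplest earlier proof that we know. Both parts
rely on Reingold's work \cite{Rei08}.

We replace both parts. For the first, we observe that a single connectivity
test tells whether a path touches both faces at a given edge. Counting,
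modulo two, how often a path crosses from one side to the other then
locates these faces. For the second, we observe that the traversal need not
be canonical: we follow an arbitrary spanning tree of one graph and copy
each move in the other. Apart from elementary facts about plane graphs, the
only result we quote is that undirected connectivity is in \Log.

Several ingredients are old. That an isomorphism is determined by the image
of one corner of a face is the idea behind Weinberg's algorithm, and
Thierauf and Wagner navigate a canonical spanning tree by turning around
its vertices. Describing an embedding by its corners is also standard; see
\cite{DP11,GK21}. Lemma~\ref{lem:block} is a form of the duality between
cuts and crossing paths in the plane \cite{FF56}. The alternation in
Algorithm~\ref{alg:faces} resembles the classical construction of two
disjoint paths from a vine \cite{BL81}. We have not seen this way of
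finding faces elsewhere.

Section~\ref{sec:prelim} lists the facts we use. Section~\ref{sec:alg}
contains the algorithm and its proof, and Section~\ref{sec:concl} raises
two questions.

\section{Preliminaries}\label{sec:prelim}
All graphs are finite, simple and undirected. We use freely that log-space
computable functions are closed under composition.

\subsection{Connectivity and Spanning Trees}\label{sec:conn}
Reingold \cite{Rei08} proved that, given a graph and two of its vertices,
one can decide in log-space whether some path joins them.

It is well known that this yields a spanning tree $T$ of a connected graph
in log-space \cite{NT95}: list the edges as $e_1,\ldots,e_m$, and keep
$e_i$ if its ends are not connected by $e_1,\ldots,e_{i-1}$. We write
$T[x,z]$ for the path from $x$ to $z$ in $T$. Its vertices can be listed in
order in log-space, since for $x\neq z$ the vertex after $x$ is the unique
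neighbour of $x$ in $T$ that is connected to $z$ in $T-x$.

\subsection{Plane Graphs and Isomorphism}
A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays
connected when fewer than $k$ vertices are deleted. (Graphs on at most
three vertices can be compared by brute force.) An \emph{isomorphism} from
$G$ to $H$ is a bijection $\phi:V(G)\rightarrow V(H)$ that preserves
adjacency and non-adjacency.

Drawings are on the sphere and have no crossings. We use two textbook facts
about them; see \cite[Chapter~4]{Die17}.
\begin{description}
\item[(P1)] In a drawing of a $2$-connected graph, every face is bounded by
a cycle.
\item[(P2)] If four distinct vertices $p,q,r,s$ lie in this cyclic order on
a cycle that bounds a face, then every path from $p$ to $r$ meets every
path from $q$ to $s$.
\end{description}
Fact (P2) follows from the Jordan curve theorem: a path from $p$ to $r$
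that avoids $q$ and $s$, closed up by a curve through the face, separates
$q$ from $s$.

\begin{definition}
In a drawing of a $3$-connected graph, a \emph{corner} $(t,u,v)$ consists
of three consecutive vertices on the boundary of a face, read in either
direction. We call $u$ its \emph{centre} and $v$ its \emph{head}. A
\emph{facial walk} $(t,u,v,w)$ consists of four consecutive vertices, where
$t=w$ if the face is a triangle.
\end{definition}
An edge $uv$ lies on two faces, so there are exactly two facial walks
$(t,u,v,w)$ and $(t',u,v,w')$ with middle pair $(u,v)$. Here $t$ and $t'$
come just before and just after $v$ in the cyclic order of neighbours
around $u$. As $u$ has degree at least three, $t\neq t'$.

\section{A Log-space Test for $3$-connected Planar Graphs}\label{sec:alg}
This section proves the theorem of \cite{DLN08}.

\begin{theorem}\label{thm:main}
There is a deterministic log-space algorithm that decides whether two given
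$3$-connected planar graphs $G$ and $H$ are isomorphic, and outputs an
isomorphism if they are.
\end{theorem}

The graphs are given without drawings. The algorithm has the following
steps:
\begin{enumerate}
\item Compute the facial walks of $G$ and $H$ by Algorithm~\ref{alg:faces}.
\item Fix a corner of $G$. For each corner of $H$, compute a candidate map
from $V(G)$ to $V(H)$ by Algorithm~\ref{alg:image}.
\item Accept if one of the candidates is an isomorphism.
\end{enumerate}

\subsection{Finding the faces at an edge}\label{sec:faces}
For the analysis, fix any drawing of $G$. Let $uv$ be an edge, and let $N$
be the set of neighbours of $u$ other than $v$. Since $G-u$ is
$2$-connected, the face of $G-u$ in which $u$ was drawn is bounded by a
cycle $Z$. All neighbours of $u$ lie on $Z$. The edges at $u$ cut this face
into the faces of $G$ around $u$, one for each arc of $Z$ between
consecutive neighbours.

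Let $A\subseteq N$ with $|A|\geq 2$. Walk along $Z$ from $v$, once in each
direction, and stop at the first vertex of $A$. The two paths traversed,
with $v$ removed, are disjoint. We call them the \emph{rails} of $A$. Let
$L$ and $R$ be the rails of $N$ itself. Then:
\begin{itemize}
\item $L$ and $R$ are the boundaries of the two faces of $G$ at $uv$, with
$u$ and $v$ removed;
\item for every $A$, one rail of $A$ contains $L$ and the other contains
$R$.
\end{itemize}

Say that a path $Q$ in $G-\{u,v\}$ \emph{blocks} $A$ if it meets every path
from $v$ to $A$ in $G-u$. This does not refer to the drawing, and it can be
decided by connectivity tests in $G-u-V(Q)$.

\begin{lemma}\label{lem:block}
A path $Q$ in $G-\{u,v\}$ blocks $A$ if and only if it meets both rails of
$A$.
\end{lemma}
\begin{proof}
Each rail, preceded by $v$, is a path from $v$ to $A$ in $G-u$. So a
blocking path meets both rails. Conversely, let $Q$ contain a vertex $p$ of
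one rail and a vertex $q$ of the other, and let $P$ be a path in $G-u$ from
$v$ to some $a\in A$. If $a\in\{p,q\}$, then $P$ meets $Q$. Otherwise
$v,p,a,q$ are distinct and lie in this cyclic order on $Z$. By (P2),
applied to $G-u$, the path $P$ meets the part of $Q$ between $p$ and $q$.
\qed
\end{proof}

Thus, without knowing the rails, we can detect when a path crosses from one
of them to the other. Algorithm~\ref{alg:faces} counts these crossings. In
a call to $\nbr$, the set $N$ and the notion of blocking are those defined
by the first two arguments, in the order given.

\begin{algorithm}[ht]
\caption{Procedure $\faces(G,u,v)$}\label{alg:faces}
\begin{algorithmic}
\STATE Input: A $3$-connected planar graph $G$ and adjacent vertices $u,v$.
\STATE Output: The two facial walks with middle pair $(u,v)$.
\STATE Compute a spanning tree $T$ of the connected graph $G-\{u,v\}$.
\STATE Trying all pairs $y_1,y_2$, find a shortest path $T[y_1,y_2]$ that
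blocks $N$.
\STATE For $y=y_1$ and $y=y_2$, output
$(\nbr(u,v,y),\,u,\,v,\,\nbr(v,u,y))$.
\medskip
\STATE \textbf{Subroutine} $\nbr(u,v,y)$:
\STATE Return the vertex $a\in N$ such that, for every
$b\in N\setminus\{a\}$, the marker moves an even number of times in the
following process.
\STATE \quad Put a marker $\mu$ on $y$.
\STATE \quad Go through the vertices $x$ of $T[y,a]$ in order.
\STATE \quad Whenever $T[\mu,x]$ blocks $\{a,b\}$, move $\mu$ to $x$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:faces}
Algorithm~\ref{alg:faces} runs in log-space. For every drawing of $G$, its
output consists of the two facial walks with middle pair $(u,v)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:block}, the paths in $T$ that block $N$ are those that
meet both $L$ and $R$. Such paths exist, and a shortest one has one end in
$L$ and the other in $R$. By symmetry it suffices to consider the end
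$y\in L$. Let $(t,u,v,w)$ be the facial walk on the face that contains $L$.
So $t$ is the first vertex of $N$ when $Z$ is traversed from $v$ through
$L$.

Consider the process for distinct $a,b\in N$. The marker starts on the rail
of $\{a,b\}$ that contains $L$. By Lemma~\ref{lem:block}, it stays where it
is until $x$ first reaches the opposite rail, and then it moves there. The
same argument applies from each new position. So every move changes the
rail of the marker, and since the last vertex $x=a$ lies on a rail, the
marker finishes on the rail of $a$. Hence the number of moves is even if
and only if $a$ is on the rail that contains $L$, that is, if and only if
$a$ comes before $b$ when $Z$ is traversed from $v$ through $L$. This holds
for all $b$ exactly when $a=t$. Thus $\nbr(u,v,y)=t$.

Exchanging $u$ and $v$ changes neither $T$ nor the two faces at $uv$, so it
leaves the vertex sets of $L$ and $R$ as they are. The same argument
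therefore gives $\nbr(v,u,y)=w$.

The algorithm stores a constant number of vertices, a path length and a
parity bit. The tree, its paths and the blocking tests are computed in
log-space by Section~\ref{sec:conn}.
\qed
\end{proof}

\subsection{Obtaining the isomorphism}\label{sec:iso}
A corner $(t,u,v)$ extends to a unique facial walk $(t,u,v,w)$. Let
$(t',u,v,w')$ be the other facial walk with middle pair $(u,v)$. We define
two moves from corners to corners:
\[
\step(t,u,v)=(u,v,w),\qquad \turn(t,u,v)=(v,u,t').
\]
Both are computable in log-space by Lemma~\ref{lem:faces}. A step takes the
centre to the head. A turn keeps the centre, and since $t,v,t'$ are
consecutive around $u$, repeated turns take the head through all the
neighbours of $u$.

Fix a spanning tree $S$ of $G$ and a corner $c_0$ of $G$, with centre $r$.
Algorithm~\ref{alg:image} steers a corner of $G$ along $S$, while a corner
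of $H$ copies its moves.

\begin{algorithm}[ht]
\caption{Procedure $\image(d_0,z)$}\label{alg:image}
\begin{algorithmic}
\STATE Input: A corner $d_0$ of $H$ and a vertex $z$ of $G$.
\STATE Output: A vertex of $H$.
\STATE $(c,d)\leftarrow(c_0,d_0)$
\FORALL{vertices $x\neq r$ of $S[r,z]$, in order}
  \WHILE{the head of $c$ is not $x$}
    \STATE $(c,d)\leftarrow(\turn(c),\turn(d))$
  \ENDWHILE
  \STATE $(c,d)\leftarrow(\step(c),\step(d))$
\ENDFOR
\STATE Return the centre of $d$.
\end{algorithmic}
\end{algorithm}

Each round moves the centre of $c$ to its neighbour $x$. So, whatever $d_0$
is, the procedure halts with $c$ centred at $z$. It stores two corners and
a position on the path, and hence runs in log-space.

\begin{lemma}\label{lem:image}
If $\phi$ is an isomorphism from $G$ to $H$, then $\phi(c_0)$ is a corner
of $H$, and $\image(\phi(c_0),z)=\phi(z)$ for every vertex $z$ of $G$.
\end{lemma}
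\begin{proof}
Algorithm~\ref{alg:faces} does not consult a drawing, yet it is correct for
every drawing. So all drawings of $G$ have the same facial walks. Renaming
the vertices in a drawing of $H$ by $\phi^{-1}$ gives a drawing of $G$.
Hence $\phi$ maps the facial walks of $G$ onto those of $H$. It therefore
maps corners to corners and commutes with $\step$ and $\turn$. If
$d_0=\phi(c_0)$, then $d=\phi(c)$ throughout Algorithm~\ref{alg:image}. At
the end $c$ has centre $z$, so $d$ has centre $\phi(z)$.
\qed
\end{proof}

To finish, reject if $|V(G)|\neq|V(H)|$. Otherwise go through the $4|E(H)|$
corners $d_0$ of $H$. For each, test whether $z\mapsto\image(d_0,z)$ is an
isomorphism, by checking that every two distinct vertices have distinct
images, which are adjacent exactly when the two vertices are. Values of the
map are recomputed when needed, so this takes log-space. Accept and output
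the first map that passes, and reject if none does. A map that passes is an
isomorphism, and by Lemma~\ref{lem:image} every isomorphism is among the
maps tried. Theorem~\ref{thm:main} follows.

\section{Conclusion}\label{sec:concl}
Isomorphism of $3$-connected planar graphs reduces to connectivity in
subgraphs of the inputs by two short procedures. The uniqueness of the
embedding comes out of the correctness of the first one. The algorithm of
\cite{DLN08} also produces a canonical code, which is used in
\cite{DLNTW22}. Ours does not, and it would be interesting to obtain such a
code from connectivity tests alone. A second question is whether
connectivity in planar graphs has an elementary log-space algorithm. Since
we test connectivity only in planar graphs, this would make the proof
independent of Reingold's theorem as well.

\begin{thebibliography}{99}
\bibitem{AM04} E.~Allender and M.~Mahajan. The complexity of planarity
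testing. \emph{Inform. and Comput.}, 189(1):117--134, 2004.

\bibitem{Bab16} L.~Babai. Graph isomorphism in quasipolynomial time. In
\emph{STOC}, 2016.

\bibitem{BL81} J.~A. Bondy and S.~C. Locke. Relative lengths of paths and
cycles in $3$-connected graphs. \emph{Discrete Math.}, 33:111--122, 1981.

\bibitem{DLN08} S.~Datta, N.~Limaye, and P.~Nimbhorkar. $3$-connected
planar graph isomorphism is in log-space. In \emph{FSTTCS}, pages 155--162,
2008. arXiv:0806.1041.

\bibitem{DLNTW22} S.~Datta, N.~Limaye, P.~Nimbhorkar, T.~Thierauf, and
F.~Wagner. Planar graph isomorphism is in log-space. \emph{ACM Trans.
Comput. Theory}, 14(2), 2022. arXiv:0809.2319.

\bibitem{DP11} S.~Datta and G.~Prakriya. Planarity testing revisited. In
\emph{TAMC}, 2011. arXiv:1101.2637.

\bibitem{Die17} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition,
2017.

\bibitem{EK14} M.~Elberfeld and K.~Kawarabayashi. Embedding and canonizing
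graphs of bounded genus in logspace. In \emph{STOC}, pages 383--392, 2014.

\bibitem{FF56} L.~R. Ford and D.~R. Fulkerson. Maximal flow through a
network. \emph{Canad. J. Math.}, 8:399--404, 1956.

\bibitem{GK21} M.~Grohe and S.~Kiefer. Logarithmic Weisfeiler--Leman
identifies all planar graphs. In \emph{ICALP}, 2021. arXiv:2106.16218.

\bibitem{HW74} J.~E. Hopcroft and J.~K. Wong. Linear time algorithm for
isomorphism of planar graphs. In \emph{STOC}, 1974.

\bibitem{Kou02} M.~Kouck\'y. Universal traversal sequences with
backtracking. \emph{J. Comput. System Sci.}, 65(4):717--726, 2002.

\bibitem{MR91} G.~L. Miller and J.~H. Reif. Parallel tree contraction, part
2: further applications. \emph{SIAM J. Comput.}, 20(6):1128--1147, 1991.

\bibitem{NT95} N.~Nisan and A.~Ta-Shma. Symmetric logspace is closed under
complement. In \emph{STOC}, 1995.

\bibitem{Rei08} O.~Reingold. Undirected connectivity in log-space.
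\emph{J. ACM}, 55(4), Article 17, 2008.

\bibitem{TW08} T.~Thierauf and F.~Wagner. The isomorphism problem for
planar $3$-connected graphs is in unambiguous logspace. In \emph{STACS},
pages 633--644, 2008. arXiv:0802.2825.

\bibitem{Tor04} J.~Tor\'an. On the hardness of graph isomorphism.
\emph{SIAM J. Comput.}, 33(5):1093--1108, 2004.

\bibitem{Wei66} L.~Weinberg. A simple and efficient algorithm for
determining isomorphism of planar triply connected graphs. \emph{IEEE
Trans. Circuit Theory}, 13(2):142--148, 1966.

\bibitem{Whi33} H.~Whitney. $2$-isomorphic graphs. \emph{Amer. J. Math.},
55:245--254, 1933.
\end{thebibliography}
\end{document}
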